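\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\rn{\mathbb{R}^N}
\def\eps{\varepsilon}
\def\Hr{H^1_{\mathrm{rad}}(\rn)}

\title{Normalized solutions to competitive non-variational Schr\"odinger systems: sharp exponents and loss of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study positive radial solutions with prescribed $L^2$-norms to competitive mass-supercritical systems of $\ell$ Schr\"odinger equations. For couplings of a common degree $q$ we determine exactly when solutions exist for all data: $q\ge1+\frac4N$ if $N=2,3$, and $q>2$ if $N=4$. The planar quintic case is excluded. We also identify an exponent $q^*$ up to which the solutions are a priori bounded, and above which every non-variational system has an unbounded sequence of solutions, in every dimension $N\ge2$. This extends a theorem of Clapp and Szulkin and proves their conjecture for couplings of a common degree, with the same exclusion.
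\end{abstract}

\section{The problem}

Given $\ell\ge2$ and $r_1,\dots,r_\ell>0$, we consider the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u_i+\kappa_iu_i=\mu_iu_i^p+\sum\limits_{j\ne i}\lambda_{ij}u_i^{\alpha_{ij}}u_j^{\beta_{ij}},\\
\kappa_i\in\R,\quad u_i\in\Hr,\quad u_i>0,\quad |u_i|_2=r_i,\quad i=1,\dots,\ell,
\end{cases}
\end{equation}
in which the frequencies $\kappa_i$ are among the unknowns. Our standing assumption is
\begin{itemize}
\item[$(H)$] $N\ge2$, \ $1+\frac4N<p<\frac{N+2}{N-2}$ (no upper bound if $N=2$), \ $\mu_i>0$, \ $\lambda_{ij}<0$, \ $\alpha_{ij}\ge1$, \ $\beta_{ij}>0$ \ and \ $q_{ij}:=\alpha_{ij}+\beta_{ij}<p$.
\end{itemize}
We call a pair $\{i,j\}$ \emph{reciprocal} if $\beta_{ij}=\alpha_{ji}+1$ and $\beta_{ji}=\alpha_{ij}+1$. The system is \emph{variational} if all pairs are reciprocal and there are $\sigma_i>0$ with $\sigma_i\lambda_{ij}/\beta_{ji}=\sigma_j\lambda_{ji}/\beta_{ij}$ for all $i\neq j$.

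Most of the literature concerns variational systems; see \cite{bs,bs2} for the competitive cubic system and \cite{jzz,ms} for more recent results. Non-variational competitive systems with fixed frequencies are studied in \cite{cs0,efpv}. The only result we know for \eqref{P} without variational structure is that of Clapp and Szulkin \cite[Theorem 1.2]{cs}. It asserts the existence of a solution if $N=2,3$ and $q_{ij}>1+\frac4{N-1}$. They conjecture that $q_{ij}>1+\frac4N$ is enough.

The behaviour of \eqref{P} turns out to change at the exponent
\[
q^*:=\frac{(N-2)p+N+4}{2(N-1)},\qquad\text{which satisfies}\qquad 1+\frac4N\le q^*<1+\frac4{N-1}.
\]
It equals $3$, $\frac{p+7}4$ and $\frac{p+4}3$ for $N=2,3$ and $4$, respectively. We shall use the condition
\begin{itemize}
\item[$(H_0)$] either $N=2,3$ and all $q_{ij}\ge1+\frac4N$, \ or $N=4$ and all $q_{ij}>2$.
\end{itemize}

\begin{theorem}\label{T1}
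Assume $(H)$ and $(H_0)$. If $q_{ij}\le q^*$ for all $i\ne j$, or if the system is variational, then \eqref{P} has a solution. Moreover, $\kappa_i$ and $|u_i|_\infty$ are bounded on the set of solutions.
\end{theorem}

\begin{theorem}\label{T2}
Assume $(H)$ and $p\ne5$. If $q_{ij}>q^*$ for all $i\ne j$ and the system is not variational, then \eqref{P} has a sequence of solutions along which $\kappa_i\to\infty$ and $|u_i|_\infty\to\infty$ for every $i$.
\end{theorem}

\begin{theorem}\label{T3}
Let $N$ and $p$ be as in $(H)$. Suppose that $1<q<1+\frac4N$, or $(N,q)=(4,2)$, or $N\ge5$ and $1<q<q^*$. Take $\mu_i=1$, $\lambda_{ij}=-\frac1{\ell-1}$, $\alpha_{ij}=q-\beta$, $\beta_{ij}=\beta$ and $r_1=\dots=r_\ell=\bar r$. For each sufficiently large $\bar r$ there is $\beta_0>0$ such that \eqref{P} has no solution if $0<\beta<\beta_0$.
\end{theorem}

The value $p=5$ can occur only if $N=2$. Combining the three theorems gives the following.

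\begin{corollary}\label{C}
Assume $(H)$, $N\le4$ and $p\ne5$.
\begin{itemize}
\item[$(i)$] If $q_{ij}>q^*$ for all $i\ne j$, then \eqref{P} has a solution.
\item[$(ii)$] Let $1<q<p$. Every problem \eqref{P} in which all $q_{ij}$ equal $q$ has a solution if and only if $q\ge1+\frac4N$ and $(N,q)\ne(4,2)$.
\end{itemize}
\end{corollary}

Part $(i)$ contains \cite[Theorem 1.2]{cs}, lowers its threshold and adds the dimension $4$. For $N=2$ and $p\ne5$ it is the whole conjecture. Part $(ii)$ proves the conjecture for couplings of a common degree and shows that $1+\frac4N$ is optimal. We leave the conjecture open for non-variational systems in two cases: when $(N,p)=(2,5)$, and when $\min q_{ij}\le q^*<\max q_{ij}$.

The proof in \cite{cs} rests on an a priori $L^\infty$-bound, Lemma 2.3 of the arXiv version. By Theorem \ref{T2}, this bound fails for every non-variational system covered by \cite[Theorem 1.2]{cs}. The gap is in Case 3 of the proof of that lemma, where the scaling exponent is changed although the distinction of cases depends on it. We therefore use no result of \cite{cs}.

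For Theorem \ref{T1} we do follow the strategy of \cite{cs} and deform the system to the uncoupled one. The solutions in Theorem \ref{T2} concentrate on a growing number of spheres. We obtain them by a Lyapunov--Schmidt reduction of the kind developed for scalar equations in \cite{amn,mnw,lnw}. The point is that without variational structure the forces between layers do not cancel, so a suitable cluster of layers pushes itself in the radial direction. Unbounded sequences of positive solutions were previously known for variational systems with $q_{ij}=p$ and strong competition \cite{dww,bs2}.

Multiplying each $u_i$ by a constant, which does not affect whether the system is variational, we assume $\mu_i=1$. Put $b_{ij}:=-\lambda_{ij}$ and $c_{ij}:=b_{ij}/\beta_{ji}$. For $t\in[0,1]$ we consider
\begin{equation}\label{Pt}
-\Delta u_i+(\kappa_i+W_i)u_i=u_i^p,\qquad W_i:=t\sum_{j\ne i}b_{ij}u_i^{\alpha_{ij}-1}u_j^{\beta_{ij}},\qquad 0<u_i\in\Hr.
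\end{equation}
A solution of \eqref{Pt} is \emph{normalized} if $|u_i|_2=r_i$ for all $i$. Let
\[
m:=\tfrac2{p-1},\qquad\gamma_{ij}:=m(p-q_{ij}),\qquad\gamma_*:=m(p-q^*)=\tfrac{N-2m}{N-1},\qquad\eta_{ij}:=\eps^{\gamma_{ij}},\qquad\eta_*:=\eps^{\gamma_*}.
\]
Under the scaling $u_i(x)=\eps^{-m}v_i(|x|/\eps)$, $\kappa_i=k_i^2\eps^{-2}$, normalized solutions become solutions of
\begin{equation}\label{V}
v_i''+\tfrac{N-1}rv_i'-k_i^2v_i+v_i^p=t\sum_{j\ne i}\eta_{ij}b_{ij}v_i^{\alpha_{ij}}v_j^{\beta_{ij}},\qquad|v_i|_2^2=r_i^2\eta_*^{1-N}.
\end{equation}

Section \ref{S2} contains the a priori bounds and Section \ref{S3} the analysis of clusters of layers. The theorems are proved in Section \ref{S4}. The reduction is carried out in Appendix \ref{App}.

\medskip
\noindent\textbf{Notation.} $|\cdot|_s$ is the norm of $L^s(\rn)$, and radial functions are written as functions of $r=|x|$. We set
\[
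E_i:=\tfrac12(v_i')^2-\tfrac12k_i^2v_i^2+\tfrac1{p+1}v_i^{p+1}.
\]
Given $k_i>0$, let $U_i(s):=k_i^m(\frac{p+1}2)^{m/2}\operatorname{sech}^m(k_is/m)$ be the even positive solution of $U''=k_i^2U-U^p$ which vanishes at $\pm\infty$, and let
\begin{align*}
f_{ij}(x)&:=b_{ij}\int_\R(U_i^{\alpha_{ij}}U_i')(s)\,U_j^{\beta_{ij}}(s+x)\,ds\\
&\phantom{:}=b_{ij}\int_0^\infty|U_i^{\alpha_{ij}}U_i'|(s)\,\big[U_j^{\beta_{ij}}(s-x)-U_j^{\beta_{ij}}(s+x)\big]\,ds.
\end{align*}
This function is smooth and odd, it is positive for $x>0$, and $f_{ij}'(0)>0$. We pass to subsequences without mention and usually omit the index of a sequence.

\section{A priori bounds}\label{S2}

Solutions of \eqref{Pt} are of class $C^2$, and $u_i,u_i'\to0$ as $r\to\infty$. Since $u_i$ does not oscillate, Sturm's comparison theorem gives $\kappa_i\ge0$. At a maximum point we find $\kappa_i\le|u_i|_\infty^{p-1}$. The first lemma sharpens \cite[Lemma 2.2]{cs}; see also \cite[Lemma A.2]{i}.

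\begin{lemma}\label{L1}
If $(H_0)$ holds, then every solution of \eqref{Pt} has $\kappa_i>0$ for all $i$.
\end{lemma}

\begin{proof}
Suppose $\kappa_i=0$. Consider $y:=-ru_i'/u_i-(N-2)$ and $h:=r^2W_i$ as functions of $s=\log r$. Then
\[
\dot y=y(y+N-2)-h+r^2u_i^{p-1}\ge y^2-h\qquad\text{wherever }y\ge0.
\]
As all $u_j\in L^2\cap L^\infty$, we have $W_i\in L^\sigma(\rn)$ with $\sigma=N/2$ if $N\le3$, and with some $\sigma\in[1,2)$ if $N=4$. By H\"older's inequality,
\[
\delta(s):=\sup_{s'\ge s}\int_{s'}^{s'+1}h=o\big(e^{(2-N/\sigma)s}\big)\qquad\text{as }s\to\infty.
\]
Assume that $\delta(s)\le1$ and $y(s)>4\sqrt{\delta(s)}$ for some $s$. Then $y\ge\frac34y(s)$ on $[s,s+1]$, and so $y(s+1)\ge y(s)+\frac12y(s)^2$. Iterating, we get $y\to\infty$. Then eventually $\frac d{ds}(-1/y)\ge1-h$, which is impossible because $1/y$ stays bounded.

Hence $y\le4\sqrt\delta$ for large $s$. If $N\le3$, this gives $-ru_i'/u_i\le N/2$ for large $r$. If $N=4$, then $\sqrt\delta$ is integrable at infinity. In both cases $u_i\ge cr^{-N/2}$ for large $r$, contradicting $u_i\in L^2(\rn)$.
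\end{proof}

\begin{lemma}\label{L2}
There is $C$ such that all solutions of \eqref{Pt} satisfy $\max_i|u_i|_\infty^{p-1}\le C(1+\max_i\kappa_i)$.
\end{lemma}

\begin{proof}
Otherwise we rescale around a maximum point of the largest component, with $\eps^{-m}=\max_i|u_i|_\infty$. Since $k_i\to0$ and $\eta_{ij}\to0$, we obtain in the limit a bounded positive solution of $-\Delta v=v^p$ in $\rn$. There is no such solution \cite{gs}.
\end{proof}

\begin{proposition}\label{bound}
Suppose that all $q_{ij}\le q^*$, or that the system is variational. Then $\kappa_i$, $|u_i|_\infty$ and $|\nabla u_i|_2$ are bounded, and $|u_i|_{p+1}$ is bounded away from $0$, on the set of normalized solutions of \eqref{Pt} with $t\in[0,1]$. If all $q_{ij}<q^*$, the bounds depend on $\alpha_{ij}$ and $\beta_{ij}$ only through $q_{ij}$.
\end{proposition}

\begin{proof}
We have $|\nabla u_i|_2^2\le|u_i|_{p+1}^{p+1}\le r_i^2|u_i|_\infty^{p-1}$. The first of these inequalities and the Gagliardo--Nirenberg inequality give the lower bound, because $p>1+\frac4N$. By Lemma \ref{L2} it remains to bound the $\kappa_i$. Suppose $\eps^{-2}:=\max_i\kappa_i\to\infty$ and pass to \eqref{V}.

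\emph{Step 1. The outermost layers.} The $v_i$ are uniformly bounded and $k_i\to\bar k_i\in[0,1]$. The set $I:=\{i:\bar k_i>0\}$ is not empty. In this proof $U_i$ and $f_{ij}$ refer to the limits $\bar k_i$. If $i\notin I$, then $v_i\to0$ uniformly, again by \cite{gs}.

Let $i\in I$, fix $\delta>0$ with $\delta^{p-1}<\bar k_i^2/2$, and let $x_i$ be the last point where $v_i=\delta$. Beyond $x_i$ we have $v_i'<0$ and $v_i\le\delta e^{-c(r-x_i)}$. Since $|v_i|_2\to\infty$, it follows that $x_i\to\infty$. The radial estimate $r^{N-1}v_i^2\le C|v_i|_2|\nabla v_i|_2\le C\eta_*^{1-N}$ of \cite{st} gives $x_i\le C/\eta_*$.

The limit of $v_i(x_i+\cdot)$ solves $v''=\bar k_i^2v-v^p$ and vanishes at $+\infty$, so it is a translate of $U_i$. Thus the last critical point $y_i$ of $v_i$ satisfies
\[
y_i\to\infty,\qquad y_i\le C/\eta_*,\qquad v_i(y_i+\cdot)\to U_i\quad\text{in }C^2_{loc}(\R).
\]

\emph{Step 2. The case $q_{ij}\le q^*$.} Among the indices $j\in I$ for which $\max_{j'\in I}y_{j'}-y_j$ stays bounded, let $i$ be one with the smallest $y_i$. Then each $v_j(y_i+\cdot)$ converges locally uniformly either to $0$ or to $U_j(\cdot-d_j)$ with $d_j\ge0$.

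Let $s_i\ge0$ be the critical point of $v_i$ preceding $y_i$. Then $y_i-s_i\to\infty$ and $v_i$ increases on $(s_i,y_i)$. So $v_i(s_i)\to0$, and therefore $E_i(s_i)<0=E_i(\infty)$. Integrating $E_i'$ we get
\begin{equation}\label{out}
c\eta_*\le\int_{s_i}^\infty\frac{N-1}r(v_i')^2\,dr<t\sum_{j\ne i}\eta_{ij}\int_{s_i}^\infty b_{ij}v_i^{\alpha_{ij}}v_i'\,v_j^{\beta_{ij}}\,dr.
\end{equation}
By monotonicity, the region $|r-y_i|>R$ contributes at most $C(v_i(y_i-R)^2+v_i(y_i+R)^2)$ to the integrals on the right. Hence each of them tends to $0$ or to $f_{ij}(-d_j)\le0$. As $\eta_{ij}\le\eta_*$, this contradicts \eqref{out}. If all $q_{ij}<q^*$, then $\eta_{ij}=o(\eta_*)$ and we only need the integrals to be bounded. This gives the last assertion.

\emph{Step 3. The variational case.} The function
\[
H:=\sum_i\sigma_i\Big(\tfrac12(u_i')^2-\tfrac{\kappa_i}2u_i^2+\tfrac1{p+1}u_i^{p+1}\Big)-t\sum_{i<j}\sigma_ic_{ij}u_i^{\beta_{ji}}u_j^{\beta_{ij}}
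\]
satisfies $H'=-\frac{N-1}r\sum_i\sigma_i(u_i')^2$ and $H(\infty)=0$. Take $i\in I$ and $R:=\eps y_i$. Then $H(R)\ge c\eps^{-2m-2}/y_i$. So $R^{2m+2}H(R)\to\infty$, and also $H(R)\to\infty$ because $\gamma_*<2$.

Let $R'$ maximize $r^{2m+2}H(r)$ on $[0,R]$. We rescale $u_1,\dots,u_\ell$ anew, now with $\eps:=H(R')^{-1/(2m+2)}\to0$. Then $S:=R'/\eps\to\infty$, and $\widetilde H(r):=\eps^{2m+2}H(\eps r)$ satisfies
\[
1\le\widetilde H\le C_0:=2^{2m+2}\qquad\text{on }[S/2,S].
\]
Let $y$ minimize $\widetilde H(r)+4C_0r/S$ on this interval. Then $y\le3S/4$, and $\widetilde H(y)-\widetilde H(y+d)\le4C_0d/S$ for $0<d<S/4$. Hence $\int_y^{y+d}(v_j')^2\le Cd$ for all $j$.

We claim that $A:=\max_jv_j(y)$ is bounded. Suppose $A\to\infty$, and let $\chi\ge0$ be the translate to $(y,y+1)$ of a fixed test function. Multiplying \eqref{V} by $\chi v_j$ gives $\int\chi(k_j^2v_j^2-v_j^{p+1})=o(A^{p+1})$. Consequently
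\[
\int\chi\widetilde H=-\big(\tfrac12-\tfrac1{p+1}\big)\sum_j\sigma_j\int\chi v_j^{p+1}+o(A^{p+1})<0,
\]
which is false. So the functions $v_j(y+\cdot)$ are locally bounded on $[0,\infty)$.

If $k_j\to\infty$, then $v_j(y+\cdot)$ and its derivative are $O(e^{-ck_j})$ on compact subsets of $(0,\infty)$, so $E_j(y+1)\to0$. Otherwise $v_j(y+\cdot)$ converges in $C^1_{loc}(0,\infty)$ to a nonnegative solution of $v''=k^2v-|v|^{p-1}v$ for some $k\ge0$. The energy of this solution is nonpositive, because solutions of positive energy are periodic and change sign. Thus $\limsup\widetilde H(y+1)\le0$, a contradiction.
\end{proof}

\begin{corollary}\label{low}
Under the assumptions of Theorem \ref{T1}, the $\kappa_i$ are bounded away from $0$ on the set of normalized solutions of \eqref{Pt} with $t\in[0,1]$.
\end{corollary}

\begin{proof}
Suppose $\kappa_i\to0$ and take weak limits. The embedding of $\Hr$ in $L^{p+1}(\rn)$ is compact \cite{st}, so no component of the limit vanishes. By the maximum principle the limit solves \eqref{Pt}, contrary to Lemma \ref{L1}.
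\end{proof}

\section{Computations for clusters of layers}\label{S3}

In this section the assumptions of Theorem \ref{T2} are in force and $t=1$. Thus $0<\gamma_{ij}<\gamma_*$. Put $\gamma_0:=\frac12\min\gamma_{ij}$. We take $k_1=\tau$, a small constant, and $k_2,\dots,k_\ell\in[1,2]$. After renumbering, we are in one of the following cases.
\begin{itemize}
\item[(A)] The pair $\{1,2\}$ is not reciprocal, and $q_{12}\ge q_{ij}$ whenever $\{i,j\}$ is not reciprocal. We set $\bar\eta:=\eta_{12}$ and $a:=\tau\min\{\beta_{21},\alpha_{12}+1\}$.
\item[(B)] All pairs are reciprocal (so $q_{ij}=q_{ji}$), \ $c_{12}c_{23}c_{31}\ne c_{21}c_{32}c_{13}$ \ and \ $q_{13}\le q_{23}\le q_{12}$. We set $\bar\eta:=\eta_{13}$ and $a:=\tau\beta_{31}$.
\end{itemize}
Indeed, if all pairs were reciprocal and the two products agreed for every triple, the system would be variational with $\sigma_1=1$ and $\sigma_i=c_{1i}/c_{i1}$.

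\begin{lemma}\label{fg}
Let $\tau$ be small and $i\ge2$. Set $B:=\beta_{i1}$ if $f=f_{i1}$, and $B:=\alpha_{1i}+1$ if $f=f_{1i}$. As $x\to\infty$, $e^{B\tau x}f(x)$ has a positive limit and $f'(x)/f(x)\to-B\tau$. In case {\rm(A)}, the odd function
\[
h:=f_{12}/f_{12}'(0)-f_{21}/f_{21}'(0)
\]
satisfies $h(x)=O(|x|^3)$ as $x\to0$, while $e^{ax}h(x)\to h_\infty\ne0$ and $e^{ax}h'(x)\to-ah_\infty$ as $x\to\infty$. The limits are uniform in $k_i\in[1,2]$, and the sign of $h_\infty$ does not depend on $k_2$.
\end{lemma}

\begin{proof}
Both $f_{i1}$ and $f_{1i}$ are positive multiples of $-\int_\R U_i^A(s)(U_1^B)'(x+s)\,ds$, with $A=\alpha_{i1}+1$ and $A=\beta_{1i}$ respectively. The limits follow by dominated convergence, and they are continuous in $k_i$. So we only have to show that $h_\infty\ne0$.

This is clear if $f_{12}$ and $f_{21}$ have different $B$. Otherwise they have different $A$, because $\{1,2\}$ is not reciprocal. Up to a positive factor, $-(U_1^B)''(s)$ equals $1-\theta\tau^2s^2+O(\tau^4s^4)$ with $\theta=\theta(B,p)>0$. So, up to a factor independent of $A$, the limit of $e^{B\tau x}f(x)/f'(0)$ is
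\[
\frac{\int U_2^A\cosh(B\tau s)}{\int U_2^A\,(1-\theta\tau^2s^2+O(\tau^4s^4))}=1+\Big(\frac{B^2}2+\theta\Big)\tau^2\,\frac{\int s^2U_2^A}{\int U_2^A}+O(\tau^4).
\]
The last quotient is strictly decreasing in $A$, since $U_2$ is strictly decreasing in $|s|$.
\end{proof}

\noindent\textbf{The configurations.} Choose integers $L=L(\tau)\ge2$ such that $L\tau\to0$ and $\tau^{2m-1}/L\to0$ as $\tau\to0$. Write $\Lambda:=\log(1/\eps)$. We are going to define finite sets $Y_i\subset(0,\infty)$, whose points we call \emph{peaks of type $i$}. Peaks of type $1$ are called \emph{hubs}. We say that two consecutive peaks of type $i$ are \emph{linked} if their distance is $d\Lambda/k_i$, where $d\in[\gamma_0,\gamma_*]$ is a free parameter attached to this link.

A \emph{chain} of type $i\ge2$ is a sequence of linked peaks of type $i$, one of which is called central. The central peak lies at a signed distance $x\in[-1,1]$ from a hub, and this \emph{offset} $x$ is a free parameter. The other peaks form two \emph{arms}, one on each side. A \emph{cluster} consists of a hub and at most one chain, and is of one of four kinds:
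\begin{itemize}
\item a \emph{bare hub};
\item a \emph{store} of type $i\ge2$, whose chain has type $i$ and arms of $L$ peaks each;
\item an \emph{engine}, whose chain has type $2$ and arms of $0$ and $1$ peaks;
\item a \emph{brake}, whose chain has type $2$ and arms of $1$ and $2$ peaks.
\end{itemize}
In case (B), engines and brakes also contain one peak of type $3$, the \emph{rider}. Its signed distance from the end of the longer arm is a free parameter $x'\in[-1,1]$. The side on which the longer arm lies, the \emph{orientation}, will be chosen in Section \ref{S4}.

Let $J$ be a large integer. We take $n:=J^2$ clusters whose consecutive hubs are linked, the first hub being at $r=\rho$. The first $J$ clusters are brakes and the last one is an engine. Of the others, $\lfloor\theta_in\rfloor$ are stores of type $i$ for each $i\ge2$, and the rest are bare. Here
\[
\theta_i:=\frac{r_i^2}{r_1^2}\,\frac{(2\tau/3)^{2m-1}}{2L+1},
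\]
so $\sum_i\theta_i<1$ for small $\tau$. Two more parameters $\vartheta\in[\frac12,4]$ and $z\in[\frac12,2]$ determine $\eps$ and $\rho$ through
\begin{equation}\label{par}
a\gamma_{21}\Lambda=\vartheta\log J,\qquad|\mathbb S^{N-1}|\,\rho^{N-1}\,n\int_\R U_1^2=z\,r_1^2\,\eta_*^{1-N}.
\end{equation}
All the parameters, including $k_2,\dots,k_\ell$, form a point $\xi$ of a compact box $\mathcal Q$.

From now on, the positive constants $c$ and $C$ are independent of $\tau$ and $J$. We first fix $\tau$ small and then let $J\to\infty$. The symbols $O$, $o$ and $\asymp$ refer to this limit. They are uniform in $\xi$ and in the choice of a peak or a cluster, but may depend on $\tau$. By \eqref{par},
\begin{equation}\label{small}
n\le\eps^{-C\tau},\qquad\eta_*=O(1/\rho),\qquad n/\rho=O(\eps^c\min\eta_{ij}).
\end{equation}
All peaks lie at $r=\rho(1+o(1))$. The peaks of a cluster are within $CL\Lambda$ of its hub, whereas hubs are at least $\gamma_0\Lambda/\tau$ apart. As $L\tau$ is small, the clusters are well separated.

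Fix a continuous odd function $Z\not\equiv0$, supported in $[-1,1]$, with $sZ(s)\le0$. Let
\[
w_i(r):=\sum_{y\in Y_i}\big(U_i(r-y)+U_i(r+y)\big).
\]
Denote by $\Sigma$ the set of $(\xi,v)$ such that the $v_i=w_i+\phi_i$ are radial $C^2$-functions, $|\phi_i|,|\phi_i'|\le\eps^{\gamma_0/3}$, \ $\phi_i'=0$ on $Y_i$, and
\begin{equation}\label{red}
\Delta v_i-k_i^2v_i+|v_i|^{p-1}v_i=\sum_{j\ne i}\eta_{ij}b_{ij}|v_i|^{\alpha_{ij}-1}v_i|v_j|^{\beta_{ij}}+\sum_{y\in Y_i}t_{i,y}Z(r-y)
\end{equation}
for some $t_{i,y}\in\R$. In the rest of this section $(\xi,v)\in\Sigma$.

Within a large fixed distance of $Y_i$ we have $v_i>0$. Elsewhere $\Delta v_i=Vv_i$ with $k_i^2/2\le V\le2k_i^2$. So the maximum principle gives
\begin{equation}\label{decay}
v_i>0,\qquad v_i+|v_i'|=O\big(e^{-ck_i\operatorname{dist}(r,Y_i)}\big).
\end{equation}
The \emph{cell} of $y\in Y_i$ is the interval of those $r\ge0$ for which $y$ is the nearest point of $Y_i$. Let $T^-_{i,y}$ and $T^+_{i,y}$ be the values of $-E_i$ at its left and right ends. We define the \emph{force} on $y$ as
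\[
F_{i,y}:=\sum_{j\ne i}\eta_{ij}b_{ij}\int_{\text{cell of }y}v_i^{\alpha_{ij}}v_i'\,v_j^{\beta_{ij}}\,dr.
\]
Multiplying \eqref{red} by $v_i'$ and integrating over the cell, we obtain
\begin{equation}\label{bal}
e_{i,y}:=-t_{i,y}\int Z(r-y)v_i'\,dr=T^+_{i,y}-T^-_{i,y}+F_{i,y}+O(1/\rho).
\end{equation}
Since $\int ZU_i'>0$, the equation $e_{i,y}=0$ is equivalent to $t_{i,y}=0$. For a given cluster, let $\Phi_{ij}$ denote the integral of $\eta_{ij}b_{ij}v_i^{\alpha_{ij}}v_i'v_j^{\beta_{ij}}$ over the cell of its hub.

\begin{lemma}\label{forces}
\begin{itemize}
\item[$(i)$] At the midpoint of a link of type $i$ and length $D$ we have $-E_i=\omega_ie^{-k_iD}(1+O(\eps^c))$, where $\omega_i=\omega_i(k_i)>0$. At all other ends of cells, $E_i=O(1/\rho)$.
\item[$(ii)$] If $j\ne i$ runs over the types present in the cluster of $y$, and $y'$ over the peaks of type $j$ in this cluster, then
\[
F_{i,y}=\sum_j\eta_{ij}\Big(\sum_{y'}f_{ij}(y-y')+O(\eps^c)\Big)+O(1/\rho).
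\]
\item[$(iii)$] With $j$ and $y'$ as in $(ii)$, and $y$ running over the peaks of type $i$ in the cluster,
\[
\sum_yF_{i,y}=\sum_j\Phi_{ij}+O(1/\rho),\qquad\Phi_{ij}=\eta_{ij}\Big(\sum_{y,y'}f_{ij}(y-y')+O(\eps^c)\Big).
\]
If $\{i,j\}$ is reciprocal, then $\Phi_{ij}/c_{ij}+\Phi_{ji}/c_{ji}=O(1/\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $j\ge2$. By \eqref{decay} and \eqref{small}, at a distance at least $\gamma_0\Lambda/(4\tau)$ from $Y_j$, the function $v_j$, its derivative and all its powers occurring in the system are $O(\eps^{c/\tau})=O(1/\rho)$. The same holds for $v_1$ at $r=0$. This proves the second statement of $(i)$ and the first formula of $(iii)$. It also allows us to discard the absent types in $(ii)$, and to integrate only within the cell of the hub. For a reciprocal pair, $\Phi_{ij}/c_{ij}+\Phi_{ji}/c_{ji}$ is the increment of $\eta_{ij}v_i^{\beta_{ji}}v_j^{\beta_{ij}}$ over that cell, so it is $O(1/\rho)$ too.

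At every point, the summands of $w_j$ other than the largest add up to $O(\eps^{\gamma_0/2})$, and so do their derivatives. Hence $v_j^{\beta_{ij}}=\sum_{y'}U_j^{\beta_{ij}}(\cdot-y')+O(\eps^c)$ on the cell of the hub, and $v_i=U_i(\cdot-y)+O(\eps^c)$ in $C^1$ on the cell of $y$. Together with \eqref{decay}, this gives $(ii)$ and the second formula of $(iii)$.

Finally, write $U_i(s)=A_ie^{-k_i|s|}(1+O(e^{-(p-1)k_i|s|}))$ and consider a link with midpoint $r_0$. At the two points of the link at distance $\gamma_0\Lambda/(6k_i)$ from its ends, $v_i=A_i\eps^{\gamma_0/6}(1+O(\eps^c))$. Between them, $\tilde v:=r^{(N-1)/2}v_i$ satisfies $\tilde v''=(k_i^2+O(\eps^c))\tilde v$. As $D=O(\Lambda)$, comparison with equations with constant coefficients yields
\[
v_i(r)=2A_ie^{-k_iD/2}\cosh(k_i(r-r_0))\,(1+O(\eps^c))
\]
there. Using the equation once more we get $v_i'(r_0)=O(\eps^c)v_i(r_0)$. So $(i)$ holds with $\omega_i=2k_i^2A_i^2$.
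\end{proof}

We attach an equation to each inner parameter of a cluster, in the following order.
\begin{itemize}
\item[(E1)] To the parameter $x'$ of a rider $y$: \ $e_{3,y}=0$.
\item[(E2)] To a link in a chain: the $e_{i,y}$ of the peaks which this link separates from the central peak add up to $0$.
\item[(E3)] To the offset of a chain: the $e_{i,y}$ of all peaks of the chain add up to $0$.
\end{itemize}
Together they say that $e_{i,y}=0$ for all $i\ge2$. We say that an equation has the \emph{sign property} if, at the points of $\Sigma$ where the preceding equations hold, its left-hand side is always positive when its parameter is at one end of its interval, and always negative when it is at the other.

We measure positions in a cluster from its hub. Let $y_1<y_2<\cdots$ and $-y_1'>-y_2'>\cdots$ be the positions of the peaks in the two arms of a chain of type $i$. Put $y_0:=x$, $y_0':=-x$ and $f:=f_{i1}$. The formulas in \eqref{bal} and Lemma \ref{forces} are preserved if we reflect the cluster and change the signs of all forces. So in the next two proofs we assume that the longer arm of an engine or a brake is on the right. Its end is then $\hat y:=y_\nu$, with $\nu=1$ for an engine and $\nu=2$ for a brake.

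\begin{lemma}\label{inner}
Equations {\rm(E1)--(E3)} have the sign property. If they hold, then in engines $(\nu=1)$ and brakes $(\nu=2)$
\begin{equation}\label{yhat}
|k_2\hat y-\nu\gamma_{21}\Lambda|\le C\tau\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{fg}, $\eps^{C\nu\tau}\le f(y_\nu)=o(1)$ for all $\nu\ge1$, and likewise for $y_\nu'$. Equation (E1) reads
\[
\eta_{32}f_{32}(x')+\eta_{31}f_{31}(\hat y+x')+O(\eta_{32}\eps^c)=0.
\]
Since $\eta_{31}\le\eta_{32}$, the first term determines the sign at $x'=\pm1$. Integration by parts gives $f_{23}/c_{23}=f_{32}/c_{32}$. So if (E1) holds, the rider contributes $\eta_{21}(R+O(\eps^c))$ to the force on the peak $\hat y$, where
\[
0<R:=\frac{c_{23}\,\eta_{31}}{c_{32}\,\eta_{21}}f_{31}(\hat y+x')=o(1).
\]
It contributes $O(\eta_{21}\eps^c)$ to the force on the other peaks of the chain. Here we have used $\eta_{23}\le\eta_{21}$. Where there is no rider we put $R:=0$.

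Equation (E2) for the link between $y_{\nu-1}$ and $y_\nu$ now reads
\begin{equation}\label{E2}
-\omega_ie^{-k_i(y_\nu-y_{\nu-1})}(1+O(\eps^c))+\eta_{i1}\Big(\sum_{\nu'\ge\nu}f(y_{\nu'})+R+O(\eps^c)\Big)=0.
\end{equation}
Up to sign, the same formula holds for the left arm, with $y'$ in place of $y$ and $R=0$. The second term lies between $\eta_{i1}\eps^{C\nu\tau}$ and $\eta_{i1}$, whereas the first one is of order $\eps^d$. As $\gamma_0<\gamma_{i1}<\gamma_*$ and $L\tau$ is small, the first term dominates at $d=\gamma_0$ and the second one at $d=\gamma_*$. The same bounds give \eqref{yhat}.

Finally, (E3) divided by $\eta_{i1}$ is
\begin{equation}\label{E3}
f(x)+\sum_{\nu\ge1}f(y_\nu)-\sum_{\nu\ge1}f(y_\nu')+R+O(\eps^c)=0,
\end{equation}
and the left-hand side is $f(x)+o(1)$.
\end{proof}

\begin{proposition}\label{net}
Suppose {\rm(E1)--(E3)} hold, and let $P$ be the force on the hub of a cluster.
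\begin{itemize}
\item[$(i)$] For bare hubs and stores, $P=O(\bar\eta\eps^c)$.
\item[$(ii)$] For engines and brakes, $|P|\asymp\bar\eta e^{-a\hat y}$. The sign of $P$ depends only on the orientation, and changes with it.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ For a bare hub, $P=O(1/\rho)$. The same is true for a store of type $i$ if $\{1,i\}$ is reciprocal, by Lemma \ref{forces}$(iii)$, because (E3) gives $\Phi_{i1}=O(1/\rho)$.

If $\{1,i\}$ is not reciprocal, then $\eta_{1i}\le\bar\eta$. Let $\zeta_\nu:=y_\nu-y_\nu'$ and $\zeta:=\max_{0\le\nu\le L}|\zeta_\nu|$. We take logarithms in \eqref{E2} for the two arms and subtract. Since $|f'/f|\le C\tau$ for large arguments, we get $|\zeta_\nu-\zeta_{\nu-1}|\le C\tau\zeta+O(\eps^c)$. As $\zeta_0=2x$ and $L\tau$ is small, it follows that $\zeta\le4|x|+O(\eps^c)$. On the other hand, \eqref{E3} gives $|x|\le o(1)\zeta+O(\eps^c)$. Hence $x$ and $\zeta$ are $O(\eps^c)$. Since $f_{1i}$ is odd, $P=O(\eta_{1i}\eps^c)$.

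$(ii)$ \emph{Case} (B). Up to errors $O(1/\rho)$, (E1) gives $\Phi_{31}+\Phi_{32}=0$ and (E3) gives $\Phi_{21}+\Phi_{23}=0$. So, by Lemma \ref{forces}$(iii)$,
\[
P=\Phi_{12}+\Phi_{13}+O(1/\rho)=\Big(\frac{c_{12}c_{23}}{c_{21}c_{32}}-\frac{c_{13}}{c_{31}}\Big)\Phi_{31}+O(1/\rho).
\]
The coefficient is not zero, and $\Phi_{31}=\eta_{31}(f_{31}(\hat y+x')+O(\eps^c))\asymp\bar\eta e^{-a\hat y}$.

\emph{Case} (A). Subtracting a multiple of \eqref{E3} from the formula for $P$ in Lemma \ref{forces}$(ii)$, we obtain
\begin{equation}\label{Ph}
-\frac P{\eta_{12}f_{12}'(0)}=h(x)+\sum_{\nu\ge1}h(y_\nu)-\sum_{\nu\ge1}h(y_\nu')+O(\eps^c).
\end{equation}
For an engine, \eqref{E3} gives $x=O(f(y_1))=O(e^{-ay_1})$. So the right-hand side of \eqref{Ph} is $(h_\infty+o(1))e^{-ay_1}$.

For a brake, put $\zeta:=y_1'-y_1$ and $\delta:=f(y_2)/f(y_1)$, so that $\eps^{C\tau}\le\delta=o(1)$. By \eqref{E2} and \eqref{E3},
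\[
k_2(\zeta+2x)=\log(1+\delta)+\log\frac{f(y_1)}{f(y_1')}+O(\eps^c),\qquad x=o(|\zeta|+\delta).
\]
The second logarithm is at most $C\tau|\zeta|$ in absolute value. Therefore $0<\zeta\le2\delta$, and $\delta=O(e^{-a(y_2-y_1)})$. By Lemma \ref{fg}, $h(y_1)-h(y_1')$ has the sign of $h_\infty$ and is $O(e^{-ay_2})$. Moreover, $h(y_2)=(h_\infty+o(1))e^{-ay_2}$. Again $x=O(e^{-ay_1})$, so $h(x)=O(e^{-3ay_1})=o(e^{-ay_2})$ by \eqref{yhat}. The claim follows from \eqref{Ph}.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mathcal O$ be the set of $(u,\kappa)\in[\Hr]^\ell\times\R^\ell$ with $\|u_i\|_{H^1}<R$ and $1/R<\kappa_i<R$ for all $i$. Define $K^t$ on $\overline{\mathcal O}$ by its components
\[
(-\Delta+\kappa_i)^{-1}\Big[(u_i^+)^p-t\sum_{j\ne i}b_{ij}(u_i^+)^{\alpha_{ij}}(u_j^+)^{\beta_{ij}}\Big]\qquad\text{and}\qquad\kappa_i+|u_i|_2^2-r_i^2.
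\]
This is a compact homotopy, because $2<q_{ij}+1<p+1$ and $p$ is subcritical. By the maximum principle, its fixed points are normalized solutions of \eqref{Pt}. By Proposition \ref{bound} and Corollary \ref{low}, all normalized solutions lie in $\mathcal O$ if $R$ is large. So the Leray--Schauder degree of $\mathrm{id}-K^t$ in $\mathcal O$ does not depend on $t$.

For $\kappa>0$, the equation $-\Delta u+\kappa u=u^p$ has exactly one positive solution $Q_\kappa\in\Hr$, and it is nondegenerate in $\Hr$ \cite{kw,nt}. Moreover, $|Q_\kappa|_2^2=\kappa^{m-N/2}|Q_1|_2^2$ with $m<N/2$. Hence $K^0$ has exactly one fixed point. An element $(\dot u,\dot\kappa)$ of the kernel of the derivative of $\mathrm{id}-K^0$ at this point satisfies $\dot u_i=\dot\kappa_i\partial_\kappa Q_{\kappa_i}$ and $\int Q_{\kappa_i}\dot u_i=0$, so it is zero. Thus the degree is $\pm1$, and $K^1$ has a fixed point.
\end{proof}

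\begin{proof}[Proof of Theorem \ref{T2}]
We orient the clusters so that, in Proposition \ref{net}, $P>0$ for the engine and $P<0$ for the brakes. We attach equations to the remaining parameters and verify the sign property.

Before (E1)--(E3) we place the equations $M_i-1=0$, $i=1,\dots,\ell$, where $M_i:=r_i^{-2}\eta_*^{N-1}|v_i|_2^2$. They are attached to $z,k_2,\dots,k_\ell$. By \eqref{par}, \eqref{decay} and the choice of $\theta_i$,
\[
M_1=z+o(1),\qquad M_i=z\,(2k_i/3)^{2m-1}+o(1)\quad(i\ge2).
\]
These equations have the sign property, because $p\ne5$ means $2m\ne1$.

After (E1)--(E3) we place the equations $S_\nu=0$, $\nu=1,\dots,n$, where $S_\nu$ is the sum of the $e_{1,y}$ over the first $\nu$ hubs. For $\nu<n$ we attach this equation to the parameter $d$ of the $\nu$-th link between hubs. The first $\nu$ clusters include a brake and no engine. So \eqref{small}, \eqref{bal}, Lemma \ref{forces} and Proposition \ref{net} give
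\[
S_\nu=\omega_1\eps^d(1+o(1))-X_\nu,\qquad\bar\eta\eps^{C\tau}\le X_\nu\le\bar\eta\eps^{-C\tau}.
\]
This is positive at $d=\gamma_0$ and negative at $d=\gamma_*$.

The last equation is attached to $\vartheta$. Let $P_\nu$ be the force on the $\nu$-th hub. Then
\[
S_n=P_n-\sum_{\nu=1}^J|P_\nu|+O(n\bar\eta\eps^c)=(1+o(1))P_n-\sum_{\nu=1}^J|P_\nu|.
\]
By Proposition \ref{net}, \eqref{yhat} and \eqref{par},
\[
J^{\vartheta/k_2-C\tau}\le P_n/|P_\nu|\le J^{\vartheta/k_2+C\tau}\qquad\text{for }\nu\le J.
\]
As $k_2\in[1,2]$, we have $S_n<0$ at $\vartheta=\frac12$ and $S_n>0$ at $\vartheta=4$.

By \eqref{decay}, the left-hand sides of all these equations are continuous on $\Sigma$. Proposition \ref{mir} therefore yields a point of $\Sigma$ at which they all hold. There all $t_{i,y}$ vanish, so $v$ is a positive solution of \eqref{V}. Scaling back, we obtain a solution of \eqref{P} with $\kappa_i\asymp\eps^{-2}$ and $|u_i|_\infty\asymp\eps^{-m}$. Finally, $\eps\to0$ as $J\to\infty$.
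\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In all cases $q<q^*$. We use the following barriers for large $r$. If $N\ge5$, let $\psi:=r^{2-N}$. If $N\le4$ and $q<1+\frac4N$, fix $\frac N2<\theta<\frac2{q-1}$ and $A\ge\max\{N,\frac4{q-1}\}$, and let
\[
\psi:=r^{-\theta},\qquad\varphi:=r^{-A},\qquad g:=r^{-2}.
\]
If $(N,q)=(4,2)$, let
\[
\psi:=r^{-2}(\log r)^{-3/4},\qquad\varphi:=r^{-2}(\log r)^{-2},\qquad g:=r^{-2}(\log r)^{-1}.
\]
The function $\psi$ is always square integrable at infinity. For $N\le4$, large $r$ and all $k\ge0$, a computation gives
\begin{equation}\label{bar}
\Delta\psi\le C_1g\psi,\qquad g\le\psi^{q-1},\qquad\Delta(\varphi e^{-kr})\ge(k^2+g)\varphi e^{-kr}.
\end{equation}

\emph{Step 1. The $L^2$-norms of the solutions of
\begin{equation}\label{sc}
-\Delta u+\kappa u+u^q=u^p,\qquad\kappa\ge0,\qquad0<u\in\Hr,
\end{equation}
are bounded by some $\bar r_0$.} Take a sequence of solutions and rescale with $\eps^{-2}=1+\kappa$. Then $|u|_2\le|v|_2$ and $-\Delta v=G'(v)$, where
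\[
G(s)=\tfrac1{p+1}s^{p+1}-\tfrac\eta{q+1}s^{q+1}-\tfrac{k^2}2s^2,\qquad k,\eta\in[0,1],\qquad k^2+\eta\ge c.
\]
The $v$ are uniformly bounded by Lemma \ref{L2}, applied to $(u,\dots,u)$. Note that $sG'(s)>(p+1)G(s)$ for $s>0$. The energy $\frac12(v')^2+G(v)$ decreases to $0$. So $G'(v)>0$ at every critical point of $v$, and hence $v$ is decreasing.

The locally uniform limit of the sequence is thus nonincreasing and has nonnegative energy. Its value $s$ at infinity satisfies $G'(s)=0\le G(s)$, so $s=0$. Therefore the $v$ are uniformly small outside a fixed ball, and $\Delta v\ge\frac c2v^q$ there. By comparison, $v\le K\psi$ outside a fixed ball, with a fixed $K$. This proves the claim.

\emph{Step 2.} Let $\bar r>\bar r_0$, and suppose that \eqref{P} has solutions for a sequence $\beta\to0$. We may assume $\kappa_1=\max_i\kappa_i$. By Proposition \ref{bound} and the strong maximum principle, the $\kappa_i$ converge and the $u_i$ converge locally uniformly to positive functions in $\Hr$. So $u_j^\beta\to1$ locally uniformly, and each of the limits solves \eqref{sc}. We shall show that $u_1\le K\psi$ for $r\ge R$, with $K$ and $R$ independent of $\beta$. Then the limit of $u_1$ has norm $\bar r$, contradicting Step 1.

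By the radial estimate, $u_i\to0$ as $r\to\infty$, uniformly in $\beta$. Let $\chi$ be a radial cut-off function supported in $\Omega:=\{\varrho/2<r<2\varrho\}$, with $\chi(\varrho)=1$ and $|\nabla\chi|\le C/\varrho$. Testing the equation with $\chi^2u_i$ gives
\[
c\varrho^{N-2}|\chi u_i|_\infty^2\le|\nabla(\chi u_i)|_2^2\le C\varrho^{-2}+|\chi u_i|_\infty^2\int_\Omega u_i^{p-1}.
\]
As $\varrho\to\infty$ we have $\int_\Omega u_i^{p-1}=o(1)\int_\Omega u_i^{4/N}=o(\varrho^{N-2})$. Hence $u_i\le Cr^{-N/2}$, and so $u_i^{p-1}\le Cr^{-2-2c}$ for some $c>0$.

Let $N\ge4$. Outside a large ball, the operator $-\Delta-Cr^{-2-2c}$ satisfies the maximum principle, by Hardy's inequality, and $r^{2-N}(1-r^{-c})$ is a supersolution. Thus $u_i\le Cr^{2-N}$. This finishes the proof if $N\ge5$.

Let $N\le4$, with $R$ large and $\beta$ small. At points $r\ge R$ where $u_j\le\varphi$ we have $W_j\le g$; for $(N,q)=(4,2)$ this uses $u_i\le Cr^{-2}$. So \eqref{bar} and the maximum principle give
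\[
u_j\ge\delta\varphi e^{-\sqrt{\kappa_1}\,r}\qquad\text{for }r\ge R\text{ and all }j,
\]
with $\delta>0$ independent of $\beta$. Consider a point $r\ge R$ where $u_1>K\psi$. If $\kappa_1r^2\ge C_1+1$, then $\kappa_1\ge(C_1+1)g$. Otherwise $u_j\ge\delta'\varphi$ at this point, with a fixed $\delta'>0$, and for large $K$
\[
W_1\ge(K\psi)^{q-1-\beta}(\delta'\varphi)^\beta\ge\tfrac12K^{(q-1)/2}g\ge(C_1+1)g.
\]
Since $u_1^{p-1}\le g$, in both cases $\Delta u_1\ge C_1gu_1>\Delta(K\psi)$. So $u_1-K\psi$ has no positive local maximum in $(R,\infty)$. Taking $K$ so large that $u_1(R)\le K\psi(R)$, we obtain $u_1\le K\psi$.
\end{proof}

\appendix
\section{The finite-dimensional reduction}\label{App}

We keep the notation of Section \ref{S3}. The linear estimate below is of a standard type; compare \cite{lnw,mnw}.

\begin{lemma}\label{lin}
Let $J$ be large. For every bounded continuous radial function $g$, the problem
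\[
\Delta\phi-k_i^2\phi+pw_i^{p-1}\phi=g+\sum_{y\in Y_i}t_yZ(r-y),\qquad\phi'=0\text{ on }Y_i,
\]
has a unique solution $(\phi,(t_y))$ with $\phi$ radial and bounded. Moreover, $\|\phi\|_{C^1}+\max_y|t_y|=O(|g|_\infty)$.
\end{lemma}

\begin{proof}
If the estimate fails, there are solutions with $J\to\infty$, $|g|_\infty\to0$ and $|\phi|_\infty+\max|t_y|=1$. For any choice of $y\in Y_i$, the functions $\phi(y+\cdot)$ converge to a bounded solution of
\[
\phi''-k_i^2\phi+pU_i^{p-1}\phi=\bar tZ\quad\text{in }\R,\qquad\phi'(0)=0,
\]
where $\bar t=\lim t_y$. Testing with $U_i'$ gives $\bar t=0$. So the limit is a multiple of $U_i'$, and it vanishes because $U_i''(0)\ne0$. Hence $\max|t_y|\to0$, and $\phi\to0$ uniformly within any fixed distance of $Y_i$. Far from $Y_i$ we have $pw_i^{p-1}\le k_i^2/2$, so the maximum principle gives $|\phi|_\infty\to0$. This is a contradiction.

The operator is a compact perturbation of the invertible operator $\Delta-k_i^2$, and there are as many unknowns $t_y$ as side conditions. So existence follows from the Fredholm alternative.
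\end{proof}

The next result is a variant of the Poincar\'e--Miranda theorem. It does not require \eqref{red} to be uniquely solvable, which is convenient because the couplings need not be Lipschitz continuous. We give $\Sigma$ the topology of $\mathcal Q\times C_{loc}$. By \eqref{red}, convergence in $\Sigma$ implies convergence in $C^1_{loc}$ and convergence of the $t_{i,y}$.

\begin{proposition}\label{mir}
Let $J$ be large. Let $\Theta_1,\Theta_2,\dots$ be continuous functions on $\Sigma$, one for each coordinate of $\mathcal Q$, such that the equations $\Theta_\nu=0$ have the sign property. Then they have a common solution in $\Sigma$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the set of $\ell$-tuples of functions on $[0,\infty)$ which are bounded by $1$ and have Lipschitz constant at most $1$. It is convex, compact and metrizable in $C_{loc}$. Given $(\xi,\psi)\in\mathcal Q\times\mathcal B$, put $\phi:=\eps^{\gamma_0/3}\psi$, $v:=w+\phi$ and
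\[
g_i:=\sum_{j\ne i}\eta_{ij}b_{ij}|v_i|^{\alpha_{ij}-1}v_i|v_j|^{\beta_{ij}}-\big(\Delta w_i-k_i^2w_i+w_i^p\big)-\big(|v_i|^{p-1}v_i-w_i^p-pw_i^{p-1}\phi_i\big).
\]
The three terms are $O(\eps^{2\gamma_0})$, $O(\eps^{\gamma_0/2})$ and $O(\eps^{\min\{p,2\}\gamma_0/3})$. Hence $|g_i|_\infty=o(\eps^{\gamma_0/3})$.

Let $\eps^{\gamma_0/3}\mathcal T_i(\xi,\psi)$ be the function given by Lemma \ref{lin} for $g=g_i$. Then $\mathcal T$ maps $\mathcal Q\times\mathcal B$ into $\mathcal B$. It is continuous by compactness and the uniqueness in Lemma \ref{lin}. The set $\Sigma$ corresponds to the closed set $\{\psi=\mathcal T(\xi,\psi)\}$.

Changing signs if necessary, we assume that the sign property holds with $\Theta_\nu<0$ at the lower end of the interval of $\xi_\nu$ and $\Theta_\nu>0$ at the upper end. Extend $\Theta$ continuously to $\mathcal Q\times\mathcal B$ by Tietze's theorem, and let $\Pi$ be the nearest point projection onto $\mathcal Q$. By the Schauder--Tychonoff theorem, the map
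\[
(\xi,\psi)\mapsto\big(\Pi(\xi-\Theta(\xi,\psi)),\,\mathcal T(\xi,\psi)\big)
\]
has a fixed point, and this point lies in $\Sigma$. There $\xi_\nu$ is at its lower end if $\Theta_\nu>0$, and at its upper end if $\Theta_\nu<0$. So the first nonzero $\Theta_\nu$, if there were one, would violate the sign property.
\end{proof}

\end{document}
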